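\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\oB}{\overline{B}}

\title{A short proof of the local-global principle for\\ linear equations over polynomial semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be any set of real numbers, and let $h_1,\ldots,h_n$ be real polynomials in one variable that take both signs at each point of the closure of $B$. A theorem of Dong states that $f_1h_1+\cdots+f_nh_n=0$ for some polynomials $f_i$ that are strictly positive on $B$. Its original proof uses semiorderings and real places of $\R(X)$. We construct the $f_i$ directly, from the factorization of real polynomials and one telescoping sum. The construction needs no approximation and no case analysis at infinity, and it gives solutions of degree $O(nd^2)$ when the $h_i$ have degree at most $d$.

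We also derive the local-global principle over $\N[X]$ and the resulting PTIME decision procedure.
\end{abstract}

\section{Introduction}
Linear equations can become much harder when their unknowns range over a semiring instead of a ring. The semiring $\N[X]$ of polynomials with non-negative integer coefficients is a basic example: Narendran~\cite{Nar} proved that no algorithm decides whether a linear system has a solution over it.

This paper concerns a single homogeneous equation
\begin{equation}\label{eq:main}
    f_1h_1+\cdots+f_nh_n=0,
\end{equation}
where the polynomials $h_i$ are given and the $f_i$ are unknown. Dong~\cite{Dong} showed that its solvability over $\N[X]\setminus\{0\}$ is decidable in polynomial time. The theorem behind this result is a local-global principle for the semiring $\U(B)$ of real polynomials that are strictly positive on a set $B\subseteq\R$: if the values of the $h_i$ include both signs at every point of $\oB$, then~\eqref{eq:main} is solvable over $\U(B)$.

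The proof in~\cite{Dong}, which is the only one we know for general $B$, adapts the Br\"ocker-Prestel principle from real algebra~\cite{Pre}. It extends a cone in $\R(X)$ to a semiordering, extracts a valuation, and examines each real place in turn. In Sections~\ref{sec:prelim} and~\ref{sec:pos} we replace all of this by a short computation. Cut the line into intervals, each of which either misses $B$ or carries a positive $h_i$. To an interval $[\alpha,\beta]$ attach the function
\[
    \frac{1}{X-\alpha}+\frac{1}{\beta-X}.
\]
On $B$, this function is dominated by a non-negative rational multiple of one of the $h_i$. The sum of these functions over all the intervals is zero, so some non-negative combination of the $h_i$ is positive on $B$. By symmetry another one is negative, and the two combine into a solution of~\eqref{eq:main}.

Several ingredients have a history. Lemma~\ref{lem:interval} is a strict variant of the classical description of polynomials positive on an interval, associated with Markov and Luk\'acs (see~\cite{PR}), and we prove it by the usual factorization argument. For $B=\R$, our intermediate Proposition~\ref{prop:onesided} is a form of the known fact that a finitely generated quadratic module of $\R[X]$ with empty non-negativity set contains $-1$. See~\cite{KMS,Sch} for the theory of these modules, and~\cite{SCMK,CK} for algorithms. Over $\N[X]$, a local-global principle for arbitrary submodules is due to Einsiedler, Mouat and Tuncel~\cite{EMT}. Our proof uses none of these works. Its new element, as far as we know, is the gluing of the intervals by a telescoping sum. Appendix~\ref{app:compare} compares the methods.

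Equation~\eqref{eq:main} first drew attention through the wreath product $\Z\wr\Z$. For generators of the form $(y,\pm1)$, Dong reduced the Identity Problem and the Group Problem in this group to finitely many instances of~\eqref{eq:main} over $\N[X]\setminus\{0\}$~\cite[Section~7]{Dong}. He later removed the restriction on the generators~\cite{Dong2}. The reduction is combinatorial and independent of the local-global principle, so we do not repeat it.

\section{Main results}\label{sec:results}
For $B\subseteq\R$, let $\oB$ be its closure in $\R$, and put
\[
    \U(B)=\{f\in\R[X]\mid f>0\text{ on }B\},\qquad
    \W(B)=\{f\in\R[X]\mid f\geq0\text{ on }B\}.
\]
The three statements below are Theorems~2.1--2.3 of~\cite{Dong}. There the first two also assume $\gcd(h_1,\ldots,h_n)=1$, which we shall not need. The first is the main theorem, and Section~\ref{sec:pos} proves it.

\begin{restatable}{thrm}{thmpos}\label{thm:pos}
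Let $h_1,\ldots,h_n\in\R[X]$ and $B\subseteq\R$. If Equation~\eqref{eq:main} is not solvable over $\U(B)$, then at some $t\in\oB$ the numbers $h_1(t),\ldots,h_n(t)$ are all non-negative or all non-positive.
\end{restatable}

Section~\ref{sec:nat} passes from positive values to positive coefficients.

\begin{restatable}{thrm}{thmnat}\label{thm:nat}
Let $h_1,\ldots,h_n\in\Z[X]$. If Equation~\eqref{eq:main} is not solvable over $\N[X]\setminus\{0\}$, then at some real $t\geq0$ the numbers $h_1(t),\ldots,h_n(t)$ are all non-negative or all non-positive.
\end{restatable}

Section~\ref{sec:dec} turns this into an algorithm. A polynomial is encoded by listing all its coefficients in binary.

\begin{restatable}{thrm}{thmdec}\label{thm:dec}
There is a polynomial time algorithm that, given $h_1,\ldots,h_n\in\Z[X]$, decides whether Equation~\eqref{eq:main} is solvable over $\N[X]\setminus\{0\}$.
\end{restatable}

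\section{Preliminaries}\label{sec:prelim}
Let $I\neq\R$ be a closed interval with endpoints $-\infty\leq\alpha<\beta\leq+\infty$. Define
\[
p_I=
\begin{cases}
    (X-\alpha)(\beta-X)/(\beta-\alpha) & \text{if } I=[\alpha,\beta],\\
    X-\alpha & \text{if } I=[\alpha,+\infty),\\
    \beta-X & \text{if } I=(-\infty,\beta].
\end{cases}
\]
This polynomial is negative outside $I$. Omitting any term or inequality that involves an infinite endpoint, we have
\begin{gather}
    \frac{1}{p_I}=\frac{1}{X-\alpha}+\frac{1}{\beta-X},\label{eq:partial}\\
    p_I\leq X-\alpha\quad\text{and}\quad p_I\leq\beta-X\quad\text{on }\R.\label{eq:tangent}
\end{gather}
For bounded $I$, the differences in~\eqref{eq:tangent} are $(X-\alpha)^2/(\beta-\alpha)$ and $(\beta-X)^2/(\beta-\alpha)$.

\begin{lem}\label{lem:interval}
If $h\in\U(I)$ has a real root, then $h=\sigma+\tau p_I$ for some $\sigma,\tau\in\U(\R)$.
\end{lem}
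\begin{proof}
Write $p=p_I$. Factor $h=c\,\ell_1\cdots\ell_e$, where $e\geq1$, the polynomial $c$ has no real root, and each $\ell_j$ is either $X-r$ with $r<\alpha$ or $r-X$ with $r>\beta$. Since $h$ and the $\ell_j$ are positive on $I$, we have $c\in\U(\R)$. By~\eqref{eq:tangent}, $\ell_j=\sigma_j+p$ with $\sigma_j\in\U(\R)$. So $c\,\ell_1=c\sigma_1+cp$ has the required form, and multiplying by each further factor preserves that form:
\[
    (\sigma+\tau p)(\sigma_j+p)=(\sigma\sigma_j+\tau p^2)+(\sigma+\tau\sigma_j)\,p.\qedhere
\]
\end{proof}

\section{Local-global principle over strictly positive polynomials}\label{sec:pos}
We first treat one sign at a time.

\begin{prop}\label{prop:onesided}
Let $B\subseteq\R$ be closed and let $h_1,\ldots,h_n\in\R[X]$. Suppose that at each point of $B$ some $h_i$ is strictly positive. Then $u_1h_1+\cdots+u_nh_n\in\U(B)$ for some $u_1,\ldots,u_n\in\W(\R)$.
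\end{prop}
\begin{proof}
We may assume that no $h_i$ lies in $\U(\R)$, as otherwise that $h_i$ is itself the required combination.

\emph{Cutting the line.}
Let $Z$ be the finite set consisting of $0$ and the real roots of the non-zero $h_i$. Take $\varepsilon>0$ so small that the intervals $[z-\varepsilon,z+\varepsilon]$, $z\in Z$, are pairwise disjoint, and that those with $z\notin B$ miss $B$. Their endpoints $\alpha_1<\cdots<\alpha_m$ cut $\R$ into the pieces
\[
    I_0=(-\infty,\alpha_1],\quad I_1=[\alpha_1,\alpha_2],\quad\ldots,\quad I_m=[\alpha_m,+\infty).
\]
A piece that meets $B$ contains a point $t\in B$ and no point of $Z\setminus\{t\}$: take for $t$ its centre if the piece meets $Z$, and any of its points in $B$ otherwise. An $h_i$ with $h_i(t)>0$ then has no root in the piece, and so is positive on all of it.

\emph{One inequality for each piece.}
Write $p_k=p_{I_k}$. For each $k$ there are $g_k\in\{0,h_1,\ldots,h_n\}$ and $\tau_k\in\U(\R)$ such that
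\begin{equation}\label{eq:local}
    g_k>\tau_kp_k\quad\text{on }B.
\end{equation}
Indeed, if $I_k$ misses $B$, take $g_k=0$ and $\tau_k=1$. Otherwise let $g_k$ be an $h_i$ that is positive on $I_k$. It has a real root because it is not in $\U(\R)$, so Lemma~\ref{lem:interval} supplies $\tau_k$.

\emph{Summing.}
By~\eqref{eq:partial}, each cut point $\alpha_j$ contributes $1/(\alpha_j-X)$ to $1/p_{j-1}$ and $1/(X-\alpha_j)$ to $1/p_j$. Hence $\sum_k1/p_k=0$. Put $D=\prod_j(X-\alpha_j)$ and $q_k=D/p_k$. Then $q_k$ is a polynomial with no root in $I_k$, so the $q_k$ have no common real root. Moreover $\sum_kq_k^2p_k=D^2\sum_k1/p_k=0$ in $\R[X]$. Now~\eqref{eq:local} gives
\begin{equation}\label{eq:sum}
    \sum_{k=0}^m\frac{q_k^2}{\tau_k}\,g_k\;>\;\sum_{k=0}^mq_k^2\,p_k\;=\;0\quad\text{on }B.
\end{equation}
Multiply by $\tau_0\cdots\tau_m$ and collect the terms belonging to each $h_i$.
\end{proof}

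\thmpos*
\begin{proof}
Suppose there is no such $t$. Then Proposition~\ref{prop:onesided} applies on $\oB$ both to the $h_i$ and to the $-h_i$. It gives $u_i,v_i\in\W(\R)$ such that $a=\sum_iu_ih_i$ and $b=-\sum_iv_ih_i$ are positive on $\oB$. Put $s=h_1+\cdots+h_n$ and
\begin{equation}\label{eq:solution}
    f_i=ab+(1-s+s^2)\,b\,u_i+(1+s^2)\,a\,v_i.
\end{equation}
Since $1-s+s^2$ and $1+s^2$ are positive everywhere, $f_i\geq ab>0$ on $\oB$. Finally,
\[
    \sum_{i=1}^nf_ih_i=ab\,\bigl(s+(1-s+s^2)-(1+s^2)\bigr)=0.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:degree}
Let $d\geq1$ bound the degrees of the $h_i$. In the construction above, $m\leq2(nd+1)$, $\deg q_k\leq m$ and $\deg\tau_k\leq2d$. So the $u_i$ and $v_i$ have degree at most $2m(d+1)$, and~\eqref{eq:solution} gives $\deg f_i\leq8(nd+1)(d+1)+3d$. This bound depends neither on $B$ nor on the coefficients of the $h_i$.
\end{rmk}

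\section{Local-global principle over $\N[X]$}\label{sec:nat}
As in~\cite{Dong}, the step to $\N[X]$ combines a theorem of P\'olya with rational approximation. We need only the following univariate case, whose standard proof is recalled in Appendix~\ref{app:proofs}.

\begin{restatable}[P\'olya, see {\cite[Theorem~56]{HLP}}]{lem}{lempolya}\label{lem:polya}
Let $f\in\U([0,+\infty))$ have degree $d$. For every sufficiently large $N$, the coefficients of $1,X,\ldots,X^{N+d}$ in $(1+X)^Nf$ are all strictly positive.
\end{restatable}

\thmnat*
\begin{proof}
Suppose there is no such $t$. Theorem~\ref{thm:pos} gives a solution over $\U([0,+\infty))$. After multiplying it by a large power of $1+X$, Lemma~\ref{lem:polya} lets us assume that all the coefficients of each $f_i$, up to its degree, are strictly positive. With these degrees fixed, \eqref{eq:main} is a homogeneous linear system over $\Z$ in the coefficients of the $f_i$. Its rational solutions are dense among its real ones, so it has a strictly positive rational solution. Clearing denominators gives a solution over $\N[X]\setminus\{0\}$.
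\end{proof}

\section{Decidability}\label{sec:dec}
The algorithm is essentially that of~\cite[Section~6]{Dong}. It relies on two standard facts: greatest common divisors in $\Z[X]$ can be computed in polynomial time~\cite[Chapter~6]{GG}, and so can the truth value of an existential sentence over $\R$ with one variable and integer coefficients~\cite{Col}.

\thmdec*
\begin{proof}
Discard the $h_i$ that are zero, and answer yes if none remains. Divide the others by their greatest common divisor. If $h_i(0)=0$, we may also replace $h_i$ by $h_i/X$. Indeed, a solution of the old equation solves the new one after multiplying $f_i$ by $X$, and a solution of the new equation solves the old one after multiplying every other $f_j$ by $X$. We thus reach an equivalent equation in which the $h_i$ have no common root and none of them vanishes at $0$.

This equation is unsolvable exactly when the $h_i(t)$ are all non-negative or all non-positive for some $t\geq0$. One direction is Theorem~\ref{thm:nat}. Conversely, let $t$ be such a point. As no $h_i$ vanishes at $0$, by continuity we may take $t>0$. Every element of $\N[X]\setminus\{0\}$ is positive at $t$, and some $h_i(t)$ is non-zero. So the left side of~\eqref{eq:main} cannot vanish at $t$.

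The existence of $t$ is an existential sentence in one real variable, which we decide in polynomial time.
\end{proof}

\appendix

\section{Omitted proofs}\label{app:proofs}
\lempolya*
\begin{proof}
Write $f=\sum_{j=0}^da_jX^j$ and $F(x)=\sum_{j=0}^da_jx^j(1-x)^{d-j}$. We have $F(x)=(1-x)^df(x/(1-x))>0$ for $0\leq x<1$, and $F(1)=a_d>0$. So $F$ has a positive minimum on $[0,1]$.

Put $M=N+d$ and $(y)_j=y(y-1)\cdots(y-j+1)$. For $0\leq k\leq M$, the coefficient of $X^k$ in $(1+X)^Nf$ is
\[
    \sum_{j=0}^da_j\binom{N}{k-j}=\binom{M}{k}\sum_{j=0}^da_j\frac{(k)_j\,(M-k)_{d-j}}{(M)_d}.
\]
Dividing each factor in the fractions by $M$ shows that the last sum is $F(k/M)+O(1/M)$, uniformly in $k$. It is therefore positive for all $k$ once $N$ is large.
\end{proof}

\section{Comparison with earlier methods}\label{app:compare}
\paragraph{Semiorderings.}
The proof of Theorem~\ref{thm:pos} in~\cite{Dong} builds a pre-semicone of $\R(X)$, invokes five results of~\cite{Pre} on semiorderings and valuations, and classifies the real places of $\R(X)$. It then separates points of $\oB$, points outside $\oB$, and the place at infinity, with four subcases for the last. The argument is non-constructive and gives no degree bound. In our proof a single inequality~\eqref{eq:sum} covers all of these situations. The two half-lines are simply the first and last terms of the sum.

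\paragraph{Quadratic modules.}
The constructive approach of~\cite{SCMK} to univariate quadratic modules first produces an element whose non-negativity set is bounded. It then applies Averkov's high-power multipliers~\cite{Ave}, with one estimate on a compact set and another near infinity. Because the cancellation in~\eqref{eq:sum} is exact, we need no estimates. For a bounded interval, identity~\eqref{eq:partial} is equivalent to the familiar certificate
\[
    (\beta-\alpha)(X-\alpha)(\beta-X)=(\beta-X)^2(X-\alpha)+(X-\alpha)^2(\beta-X),
\]
which is used for instance in~\cite[Section~3]{CK}. Writing it with reciprocals is what makes consecutive intervals cancel.

\paragraph{Gluing local solutions.}
The method of~\cite{EMT,Dong2} works on the positive half-line and applies to systems. It glues solutions given at the individual points and at the two ends. When $B$ is unbounded in both directions, the corresponding statement for systems is false. Take $B=\R\setminus(-1,1)$ and the equations
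\[
    f_3=X(f_1-f_2),\qquad f_4=X(2f_1-f_2).
\]
The solution $(2,1,X,3X)$ is positive on $[1,+\infty)$, and the solution $(1,3,-2X,-X)$ is positive on $(-\infty,-1]$. A solution over $\U(B)$ would satisfy $0<f_2/f_1<1$ on the first half-line and $f_2/f_1>2$ on the second. This is impossible, since a rational function with a finite limit at $+\infty$ has the same limit at $-\infty$. So a proof of Theorem~\ref{thm:pos} for arbitrary $B$ has to use that there is only one equation. Ours does so in~\eqref{eq:solution}, where a positive and a negative combination are made to cancel.

\end{document}
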